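\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[margin=2.1cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathscr C}
\newcommand{\Cpw}{\mathscr C^\alpha_{pw}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\newcommand{\dpt}{\partial_t}
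\newcommand{\wt}{\widetilde}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\llbracket#1\rrbracket}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}

\begin{document}

\title[Discontinuous solutions with an arbitrary viscosity jump]{Discontinuous solutions for the compressible Navier--Stokes equations with an arbitrary viscosity jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct unique global solutions for one or two compressible fluids with density-dependent viscosities in $\R^d$, $d\ge2$, when the density is piecewise $\alpha$-H\"older across a $\cC^{1+\alpha}$ interface. Only the energy has to be small, together with a low-frequency norm in the case of two fluids in the plane. The viscosity jump is arbitrary, and an initial velocity in $L^2\cap L^{d/(1-\alpha)}$ is enough. For $d\ge3$ the interface converges to a limiting shape. For $d=2$ its $\cC^{1+\alpha}$ norm grows at most like $\exp(C\sqrt{\log t})$.

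This improves two theorems of Zodji, which require a small viscosity fluctuation or jump and an initial velocity in $H^1$. We also show that the exponent $d/(1-\alpha)$ is optimal, and that Hoff's $L^\infty$ stability of the density fails when the shear viscosity depends on the density.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Presentation of the model}
This paper concerns the global dynamics of a sharp interface in a compressible flow with density-dependent viscosity. Our aim is to remove the smallness conditions on the viscosity from the results of Zodji \cite{Z2,Z3}, and to find out what must be assumed on the velocity and the density. We consider in $\R^d$, $d\ge2$, the system
\begin{equation}\label{NS}
\begin{cases}
\dpt\chi+u\cdot\nabla\chi=0,\qquad \dpt\rho+\dvg(\rho u)=0,\\
\dpt(\rho u)+\dvg(\rho u\otimes u)+\nabla P(\rho,\chi)=\dvg(\bS\nabla u),
\end{cases}
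\end{equation}
where $(\nabla u)_{ij}=\partial_ju_i$ and $\bS W=\mu(\rho,\chi)(W+W^T)+\lambda(\rho,\chi)(\tr W)I$. The label $\chi\in\{0,1\}$ indicates which fluid is present. We fix $\alpha\in(0,1)$ and a bounded open set $D_0$ of class $\cC^{1+\alpha}$, and we treat two situations.
\begin{itemize}
\item \emph{One fluid}: $\chi_0=0$. Then \eqref{NS} is the barotropic Navier--Stokes system, and $\rho_0$ may jump across $\partial D_0$.
\item \emph{Two fluids}: $\chi_0=\mathbf 1_{D_0}$.
\end{itemize}
For each value of $\chi$, the laws $P,\mu,\lambda$ are $W^{2,\infty}_{loc}$ on an open interval $I_\chi\subset(0,\infty)$ containing a reference density $\wt\rho(\chi)$, and
\begin{equation}\label{laws}
\partial_\rho P>0,\qquad \mu>0,\qquad 2\mu+d\lambda\ge0,\qquad P(\wt\rho(\chi),\chi)=\wt P .
\end{equation}
The common pressure $\wt P$ is the only relation between the two fluids. We set
\[
a=\rho-\wt\rho(\chi),\qquad p=P(\rho,\chi)-\wt P,\qquad \kappa=\rho\,\partial_\rho P,\qquad U=(p,u),
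\]
and we write $\nm\cdot_q$ for the norm of $L^q(\R^d)$.

\begin{defi}\label{def}\leavevmode
\begin{enumerate}
\item Let $D$ be a bounded open set of class $\cC^{1+\alpha}$, with outward normal $n$. We denote by $[g]_{pw}$ the larger of the $\alpha$-H\"older seminorms of $g$ on $D$ and on $\R^d\setminus\overline D$, and by $\jp g$ the jump of $g$ across $\partial D$. We set $\nm g_{\Cpw(D)}=\nm g_\infty+[g]_{pw}$.
\item The Morrey space $\cM=\cM^\alpha$ has the norm
\[
\nm f_{\cM}=\sup_{x\in\R^d,\ 0<\varrho\le1}\varrho^{1-\alpha-d/2}\nm f_{L^2(B(x,\varrho))}.
\]
It contains $L^q$ for every $q\ge d/(1-\alpha)$.
\item A \emph{Lipschitz solution} is a distributional solution of the Cauchy problem for \eqref{NS} such that, on bounded time intervals, $\rho$ stays in a compact subset of $I_\chi$, $(a,u)\in L^\infty_tL^2$ and $\nabla u\in L^2_tL^2\cap L^1_tL^\infty$. Its flow is denoted by $X$, and $D(t)=X(t,D_0)$.
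\end{enumerate}
\end{defi}

Let $f_j$ be the part of $f$ with frequencies $2^{j-1}<|\xi|\le2^j$. The large-time behaviour will be measured by
\begin{equation}\label{Lam}
\Lambda(t)=\sum_{j\le0}\min(1,4^jt)\,\nm{(a_0,u_0)_j}_2\quad\text{if }d=2,\qquad \Lambda(t)=0\quad\text{if }d\ge3 .
\end{equation}
By the Cauchy--Schwarz inequality, $\Lambda(t)\le C\nm{(a_0,u_0)}_2\sqrt{\log(2+t)}$.

\subsection{Review of known results}
For constant viscosities, Hoff \cite{H1} constructed global solutions with discontinuous density, which remain close to a constant state in $L^\infty$. He then propagated $\cC^{1+\alpha}$ curves of discontinuity in the plane, for a linear pressure law and $u_0\in H^s$, $s>\alpha$ \cite{H2}; see also \cite{HS}. Striated regularity was used by Danchin, Fanelli and Paicu \cite{DFP} for short times, by Liao and Zodji \cite{LZo} for all times, and by Fanelli and Mart\'inez-Martini \cite{FM} for heat-conducting fluids and short times. These works rest on the regularity of the effective flux, which is lost when $\mu$ is discontinuous. A related obstruction appears for anisotropic viscosities \cite{BB}.

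The closest results are due to Zodji and build on his local theory \cite{Z1}. In \cite{Z2} he proves global well-posedness for one fluid in $\R^2$, when $u_0$ is small in $H^1$, $a_0$ is small in $L^2\cap\Cpw$, and the viscosity fluctuation is small in $\Cpw$. The bound obtained there for the interface is $\exp(Ct^{3/4})$. In \cite{Z3} he treats two fluids in $\R^3$. The H\"older norm of the density may then be large, and the interface is bounded uniformly in time. That theorem requires small data in $L^2\cap L^{p_0}$ for some $p_0<6/5$, a small velocity in $H^1$, and a compatibility condition if $\alpha\ge1/2$. It also requires either a small viscosity fluctuation in $L^\infty$, or a small viscosity jump together with a structural relation between the laws.

Large viscosity jumps have been handled for much smoother data, locally in time by Tani \cite{Ta} and globally near a flat interface by Jang, Tice and Wang \cite{JTW}. Vasseur and Zatorska \cite{VZ} prove the stability of measurable two-fluid equilibria on finite time intervals, in a class of weak solutions. For incompressible planar flows, Liao and Zimmermann \cite{LZi} allow large variations of the viscosity, and \v Skondri\'c and Violini \cite{SV} show that a patch has a limiting shape when $u_0\in\dot B^0_{2,1}$.

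\subsection{Statement of the main results}
\begin{theo}\label{main}
Assume \eqref{laws}. For all $M,\eta>0$ there are $\eps,C>0$ with the following property. Suppose that
\begin{equation}\label{data}
\nm{a_0}_{\Cpw(D_0)}+\nm{u_0}_{\cM}\le M,\qquad \nm{(a_0,u_0)}_2\le\eps .
\end{equation}
In the case of two fluids in dimension two, suppose also that $\Lambda(\infty)\le\eps$. Then \eqref{NS} has a unique global Lipschitz solution. The set $D(t)$ is of class $\cC^{1+\alpha}$, and
\begin{align}
&\nm{a(t)}_\infty\le\eta,\qquad \nm{a(t)}_{\Cpw(D(t))}\le C &&(t\ge0),\label{c1}\\
&t^{1-\alpha/2}\nm{\nabla u(t)}_\infty+t\,\nm{\nabla u(t)}_{\Cpw(D(t))}\le C &&(0<t\le1),\label{c2}\\
&\int_1^t\nm{\nabla u(s)}_{\Cpw(D(s))}\,ds\le C(1+\Lambda(t)) &&(t\ge1),\label{c3}\\
&\nm{\nabla X(t)}_{\Cpw(D_0)}+\nm{(\nabla X(t))^{-1}}_\infty\le Ce^{C\Lambda(t)} &&(t\ge0).\label{c4}
\end{align}
If $\Lambda(\infty)<\infty$, in particular if $d\ge3$, then $\nabla X(t)$ converges in $\Cpw(D_0)$ as $t\to\infty$. Thus $D(t)$ converges, up to translations, to a set of class $\cC^{1+\alpha}$.
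\end{theo}

The second theorem shows that three features of this statement cannot be substantially improved.

\begin{theo}\label{sharp}
Consider one fluid, and write $\wt\rho=\wt\rho(0)$.
\begin{enumerate}
\item Let $0<\beta<\alpha$ and $\rho_0=\wt\rho$. There are a smooth $D_0$ and arbitrarily small velocities $u_0\in L^2\cap\cM^\beta$, belonging to $L^q$ for all $q<d/(1-\beta)$, such that $D(t)$ is not of class $\cC^{1+\alpha}$ for any small $t>0$.
\item Let $d=2$ and $\rho_0=\wt\rho$. There are smooth velocities $u_0$, arbitrarily small in $H^1$, such that for large $t$
\[
\int_0^t\nm{\nabla u}_\infty\ge c\,\Lambda(t)\ge c'\frac{\sqrt{\log t}}{\log\log t}.
\]
\item Let $d=2$, let the laws be smooth, and assume $\partial_\rho\mu(\wt\rho,0)\ne0$. There are $c,t_*>0$ and Lipschitz solutions on $[0,t_*]$ with $u_0^N=0$ and $a_0^N\in\cC_c^\infty$, such that
\[
\nm{a^N_0}_2+\nm{a^N_0}_\infty\to0\qquad\text{but}\qquad\nm{a^N(t_*)}_\infty\ge c .
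\]
\end{enumerate}
\end{theo}

\begin{rema}
By Sobolev embedding, the velocities considered in \cite{Z2,Z3} belong to $L^{d/(1-\alpha)}$. Theorem \ref{main} therefore extends the well-posedness and interface statements of both papers. It needs no smallness of the viscosity jump, no structural relation, no derivative of $u_0$, no compatibility condition and, for $d=3$, no low-frequency assumption. In the setting of \cite{Z2} it also allows large H\"older norms and replaces $\exp(Ct^{3/4})$ by $\exp(C\sqrt{\log t})$.

We do not estimate the higher-order energy functionals of those papers, which can be infinite for our data. Under their hypotheses our solution coincides with theirs, by Proposition \ref{uniq}.
\end{rema}

\begin{rema}
By interpolation, \eqref{data} makes $\nm{a_0}_\infty$ small. One would like to assume only this, as in \cite{H1}. Theorem \ref{sharp}(3) shows that the first bound in \eqref{c1} is then false. It does not assert that singularities form.

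One case is left open: we do not know whether the condition on $\Lambda(\infty)$ is needed for the global existence of two fluids in the plane. Without it, the proof gives existence as long as $\Lambda(t)\le\eps$, hence up to a time of order $\exp(c\eps^2/\nm{(a_0,u_0)}_2^2)$ for small energy. The condition holds for data that are bounded in some $L^q$, $q<2$, and have small enough energy.
\end{rema}

\noindent\textbf{Outline of the paper.} Section \ref{sketch} states the four estimates on which Theorem \ref{main} rests. Section \ref{proofs} proves them, and then proves the two theorems.

\section{Sketch of the proof of the main result}\label{sketch}
We do not use the effective flux. We solve the equations in Lagrangian coordinates on successive time intervals of large fixed length. On each interval the H\"older norm contracts, up to $L^2$ terms, and these terms are summed by a separate argument in Eulerian coordinates.

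\subsection{Lagrangian formulation and basic energy}
As in \cite{Da2}, let $v=u\circ X$, $\Xi=\nabla X-I=\int_0^t\nabla v$, $F=I+\Xi$ and $J=\det F$. For Lipschitz solutions, \eqref{NS} is equivalent to $\chi\circ X=\chi_0$, $\rho\circ X=\rho_0/J$ and
\begin{equation}\label{lag}
\rho_0\dpt v=\dvg\big(\sA(\Xi)\nabla v-\mathsf p(\Xi)\cof F\big),
\end{equation}
where
\[
\mathsf p(\Xi)=P(\rho_0/J,\chi_0)-\wt P,\qquad \sA(\Xi)W:W'=J\,\bS(WF^{-1}):(W'F^{-1}),
\]
and $\bS$ is evaluated at $(\rho_0/J,\chi_0)$. The tensor $\sA$ is symmetric. By \eqref{laws}, $\bS W:\overline W$ dominates $2\mu$ times the squared norm of the trace-free symmetric part of $W$. Hence we have Korn's inequality
\begin{equation}\label{korn}
\int\bS\nabla\phi:\nabla\overline\phi\ge(\inf\mu)\nm{\nabla\phi}_2^2,\qquad\phi\in H^1 .
\end{equation}
We may test \eqref{lag} with $v\in L^2_tH^1$, and this gives the usual energy balance. As long as $\nm p_\infty$ is small, it follows that
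\begin{equation}\label{energy}
\nm{U(t)}_2\le C\nm{U_0}_2 .
\end{equation}

\begin{prop}\label{uniq}
Two Lipschitz solutions with the same initial data coincide.
\end{prop}
The corresponding statement in \cite{Z2} assumes in addition that $\sqrt t\,\nabla u\in L^2_tL^\infty$.

\subsection{A H\"older norm adapted to the interface}
We call $r>0$ a \emph{scale} for $D$ if $|n(x)-n(y)|\le(|x-y|/r)^\alpha$ for all $x,y\in\partial D$. Within distance $cr$ of $x\in\partial D$, lines parallel to $n(x)$ cross $\partial D$ only outwards. So $D$ is there the subgraph of a function with small slope. We define
\[
|x-y|_r=|x-y|+r|\mathbf 1_D(x)-\mathbf 1_D(y)|,\qquad [g]=\sup_{x,y\notin\partial D}\frac{|g(x)-g(y)|}{|x-y|_r^\alpha},\qquad \nm g_{E_t}=\nm g_\infty+t^{\alpha/2}[g].
\]
We write $E=E(D,r)$ for $E_1$, and $\nm{(p,u)}_\cE=\nm p_E+\nm u_\cM$. The norms $E_t$ are submultiplicative and increase with $t$, and $\nm g_{E_t}\le(t/s)^{\alpha/2}\nm g_{E_s}$ for $s\le t$.

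The following three facts have constants depending only on $d$ and $\alpha$. First, a segment joining the two sides meets $\partial D$, so that
\begin{equation}\label{E1}
\max\big([g]_{pw},\ r^{-\alpha}\nm{\jp g}_{L^\infty}\big)\le[g]\le2[g]_{pw}+r^{-\alpha}\nm{\jp g}_{L^\infty}.
\end{equation}
Second, every ball $B(x,\varrho)$ contains a ball of radius $c\varrho$ on which $|x-\cdot|_r\le C\varrho$. Averaging against a bump function on that ball gives, for $k=0,1$,
\begin{equation}\label{E2}
\nm{\nabla^kg}_\infty\le C\varrho^\alpha[\nabla^kg]+C\varrho^{-k-d/2}\sup_x\nm g_{L^2(B(x,\varrho))}.
\end{equation}
Third, let $r\le1$, $\nm{\nabla\Phi-I}_\infty\le\frac12$ and $[\nabla\Phi]_{pw}\le B$. The normal to $\Phi(D)$ is parallel to $(\cof\nabla\Phi)n$, so $c(B)r$ is a scale for $\Phi(D)$, for some $c(B)\in(0,1)$. We put $c_*=c(1)$. If $r'\le r$ is a scale for $\Phi(D)$, then
\begin{equation}\label{E3}
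\nm{g\circ\Phi^{-1}}_{E(\Phi(D),r')}\le C(r/r')^\alpha\nm g_{E(D,r)}.
\end{equation}

In the next two lemmas the coefficients are given real functions of $x$ such that
\begin{equation}\label{K}
\nm{(\mu,\lambda,\kappa)}_E\le K,\qquad \mu,\ \kappa,\ \rho_0,\ 1/\rho_0\ge1/K,\qquad2\mu+d\lambda\ge0 .
\end{equation}
The constants depend on $d,\alpha,K$, but \emph{not on $D$ or $r$}.

\begin{lemm}\label{schauder}
Let $\re\zeta\ge0$ and $\tau=1/\max(1,|\zeta|)$. Suppose that $\nabla v,p,G,g\in E$, $f\in\cM$, and
\[
\dvg(\bS\nabla v-pI+G)=f,\qquad\zeta p+\kappa\dvg v=g .
\]
Then $[(\nabla v,p)]\le C\big([G]+\tau[g]+\nm f_\cM+\nm{(\nabla v,p)}_\infty\big)$.
\end{lemm}

Estimates of this kind for composite materials go back at least to \cite{LN}. What matters here is their uniformity in $r$, and in $\zeta$ down to the Stokes case $\zeta=0$. Our proof follows Simon's scaling method \cite{Si}.

\subsection{Estimates for the linear problem}
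On a time interval $(0,T]$, $T\ge1$, we use the norms
\begin{gather*}
\nm G_{\cX^s}=\sup_{0<t\le T}t^{1-s/2}\Big(\nm{G(t)}_{E_t}+\sup_{0<h\le t/2}(t/h)^{1/2}\nm{G(t)-G(t-h)}_{E_h}\Big),\\
\nm W_\cY=\nm W_{\cX^\alpha}+\sup_{0<t\le T}\Big[\int_0^tW\Big].
\end{gather*}
If $\nm{\dpt^jG}_{E_t}\le t^{s/2-1-j}$ for $j=0,1$, then $\nm G_{\cX^s}\le C$. We fix $\gamma=3\alpha/2$, so that
\begin{equation}\label{XY}
\nm W_\cY+\sup_tt^{-\alpha/4}\Big\|\int_0^tW\Big\|_E\le C_T\nm W_{\cX^\gamma}.
\end{equation}
For $U_0\in L^2$ and $G\in L^2_tL^2$, the system
\begin{equation}\label{lin}
\dpt p+\kappa\dvg v=0,\qquad\rho_0\dpt v=\dvg(\bS\nabla v-pI+G),\qquad(p,v)|_{t=0}=U_0
\end{equation}
has a unique energy solution, and $\nm{\nabla v}_{L^2_tL^2}\le C(\nm{U_0}_2+\nm G_{L^2_tL^2})$.

\begin{lemm}\label{linear}\leavevmode
\begin{enumerate}
\item If $U_0=0$, then $\nm{\nabla v}_{\cX^\gamma}\le C_T\nm G_{\cX^\gamma}$.
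\item Let $G=0$ and $U_0=V+Z$, with $V=(\bar p,\bar u)\in H^1\cap W^{2,\infty}$ and $Z\in L^2\cap\cE$. Then
\begin{gather*}
\nm{\nabla v}_\cY\le C_T\big(\nm Z_\cE+\nm{\nabla V}_{W^{1,\infty}}\big),\\
\nm{\nabla v(t)}_E+\nm{p(t)-\bar p}_E\le Ct^{-2}\nm Z_\cE+C_T\big(\nm Z_2+\nm{\nabla V}_{W^{1,\infty}}\big)\qquad(1\le t\le T),
\end{gather*}
where $C$ does not depend on $T$.
\end{enumerate}
\end{lemm}

\subsection{The nonlinear problem on a bounded time interval}
\begin{lemm}\label{window}
Let $R,T\ge1$, and let $r\le1$ be a scale for $D_0$. Suppose that $[\chi_0]+\nm{U_0}_\cE\le R$ and $\nm{U_0}_2\le\eps$. If $\eps$ is small in terms of $R$ and $T$, there is a Lipschitz solution on $[0,T]$.

Let $(p^0,v^0)$ solve \eqref{lin} with $G=0$ and with $\mu,\lambda,\kappa$ evaluated at $(\rho_0,\chi_0)$, and put
\[
\mathcal R=\nm{\nabla v-\nabla v^0}_{\cX^\gamma}+\sup_t\nm{p\circ X-p^0}_E .
\]
Then $\mathcal R+\sup_t\nm{(\Xi,p)}_\infty=o(1)$ as $\eps\to0$, at a rate depending only on $R$ and $T$. Moreover, given $\theta>0$, we have $\mathcal R\le\theta\nm{\nabla v^0}_\cY$ if $\eps+\nm{U_0}_\cE$ is small in terms of $\theta,R,T$.
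\end{lemm}

For two fluids $[\chi_0]=r^{-\alpha}$, so the scale must stay bounded below. For one fluid $[\chi_0]=0$, and the scale may shrink exponentially in time. This is the form taken here by an idea of \cite{Z2}: the decay of the jumps pays for the deformation of the interface.

\subsection{Large-time estimates}
\begin{lemm}\label{low}
There are $\delta,\eps',C>0$, depending only on $d$, the laws and $|D_0|$, with the following property. Every Lipschitz solution on $[0,T]$ with $\sup_t\nm p_\infty+\nm{U_0}_2\le\eps'$ splits as $U=V+Z$, where $V(t)$ is determined by the state at time $t$, has frequencies $|\xi|\le\delta$, and satisfies $\nm{V(t)}_2\le C\nm{U_0}_2$. For all times $1\le t_0<\dots<t_n\le T$ with $t_{k+1}-t_k\ge1$,
\[
\sum_{k\le n}\big(\nm{Z(t_k)}_2+\nm{\nabla V(t_k)}_{W^{1,\infty}}\big)\le C\big(\nm{U_0}_2+\Lambda(t_n)\big).
\]
\end{lemm}

The low-frequency norms in the proof are those of Danchin \cite{Da1}, and the pressure is dissipated through a cross term as in \cite{MN}. The difference between the two fluids is not small. It acts weakly on long waves because it is confined to a set of bounded measure.

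\section{Proofs}\label{proofs}
\subsection{Proof of Lemma \ref{schauder}}
Put $\omega=\tau\zeta$. The second equation becomes $\omega p+\tau\kappa\dvg v=\tau g$, with $\re\omega\ge0$ and $\max(|\omega|,\tau)=1$. We write $W=(\nabla v,p)$ and $\sigma=\bS\nabla v-pI+G$, and we let $\mathcal N$ be the sum on the right-hand side of the estimate.

\step{Estimate for the jumps}
Since $v$ is continuous and $\dvg\sigma\in L^2_{loc}$, we have on $\partial D$
\begin{equation}\label{trans}
\jp{\nabla v}(I-n\otimes n)=0,\qquad\jp\sigma n=0 .
\end{equation}
In particular $\jp{\nabla v}=b\otimes n$ for some vector $b$. The linear map
\begin{equation}\label{alg}
(b,s)\mapsto\big(\bS(b\otimes n)n-sn,\ \omega s+\tau\kappa\,b\cdot n\big)
\end{equation}
has determinant $\mu^{d-1}((2\mu+\lambda)\omega+\tau\kappa)$, which is bounded away from zero. Take the coefficients from one side of $\partial D$. By the equations and \eqref{E1}, the image of $(b,\jp p)$ is $O(r^\alpha\mathcal N)$. Hence
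\begin{equation}\label{jump}
|\jp W|+|\jp\sigma|\le Cr^\alpha\mathcal N .
\end{equation}

\step{A Liouville property}
Suppose that the coefficients are constant on each half-space $\{\pm y_d>0\}$, that $G=g=f=0$, and that $W$ has a finite H\"older seminorm on each half-space. We allow $\tau=0$. We claim that $W$ is constant on each half-space.

The constraint implies $\re(-p\dvg\bar v)\ge0$. Test the equation with $\phi^2\bar v$, where $\phi$ is a cut-off between $B_R$ and $B_{2R}$, and apply \eqref{korn} to $\phi v$. For $R\ge1$ this gives
\[
\int_{B_R}|\nabla v|^2\le\frac CR\int_{B_{2R}}\big(|W|^2+|v|^2\big).
\]
Let $\delta_h$ be the difference operator for a horizontal vector $h$ with $|h|\le1$. The pair $\delta_h(v,p)$ solves the same system. Since $\nabla p=\dvg\bS\nabla v$, Ne\v cas' inequality bounds $p$ minus its mean by $\nabla v$ in $L^2(B_{3R})$, with a constant independent of $R$. Therefore
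\[
\nm{\delta_h\nabla v}_{L^2(B_R)}\le CR^{-1/2}\nm{\nabla v}_{L^2(B_{3R})}.
\]
By iteration, $\nm{\delta_h^k\nabla v}_{L^2(B_R)}\le C_kR^{d/2+\alpha-k/2}$, so $\delta_h^k\nabla v=0$ for large $k$. Thus $j\mapsto\nabla v(y+jh)$ is a polynomial of sublinear growth, and so is constant. Then $\nabla\delta_hp=0$, and sublinear growth gives $\delta_hp=0$.

We have shown that $W$ depends only on $y_d$. Consequently the horizontal derivatives of $v$ and the vector $\sigma e_d$ are constant. The invertibility of \eqref{alg} proves the claim.

\step{Blow-up}
If the lemma fails, there is a sequence of domains, scales, coefficients and solutions with $[W]=1$ and $\mathcal N\to0$. We omit the index and extract subsequences freely. By \eqref{E1} and \eqref{jump}, there are points $x,x'$ on the same side of $\partial D$ such that $|W(x)-W(x')|\ge l^\alpha/4$, where $l=|x-x'|$. Since $\nm W_\infty\to0$, we have $l\to0$.

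Suppose first that $r/l$ is bounded, or that $\operatorname{dist}(x,\partial D)/l\to\infty$. Put $W^*(y)=l^{-\alpha}(W(x+ly)-W(x))$. On compact sets, $|W^*(y)-W^*(y')|\le2|y-y'|^\alpha+o(1)$. So $W^*$ converges locally uniformly to a nonconstant H\"older function. On $B(x,Rl)$ the coefficients oscillate by $O_R(l^\alpha)$. In the rescaled equations this oscillation is multiplied by $l^{-\alpha}W(x)$, and the product tends to zero. The rescaled increments of $G$ and $\tau g$ also tend to zero, and $l^{1-\alpha}f(x+l\,\cdot)\to0$ in $L^2_{loc}$. The limit thus solves the homogeneous system with constant coefficients. This contradicts the Liouville property.

In the remaining case $r/l\to\infty$, and $|x-x_0|\le Cl$ for some $x_0\in\partial D$. Rotate so that $n(x_0)=e_d$. Rescale around $x_0$, subtracting on each side the one-sided value of $W$ at $x_0$. The rescaled interfaces converge in $\cC^1_{loc}$ to $\{y_d=0\}$. As before, we obtain a limit that is H\"older on each half-space, is nonconstant on one of them, and solves the homogeneous system in each. Its matrix part is curl free in each half-space. For $x_1\in\partial D$ with $|x_1-x_0|\le Rl$, \eqref{trans} and \eqref{jump} give
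\[
\big(\jp\sigma(x_1)-\jp\sigma(x_0)\big)n(x_1)=-\jp\sigma(x_0)\big(n(x_1)-n(x_0)\big)=o(r^\alpha)\,O_R(l^\alpha r^{-\alpha})=o(l^\alpha).
\]
The same computation applies to the first condition in \eqref{trans}. Hence the limit satisfies \eqref{trans} on $\{y_d=0\}$. Its matrix part is then a gradient on $\R^d$, and the system holds on all of $\R^d$. This is again a contradiction. \qed

\subsection{Proof of Lemma \ref{linear}}
\step{The resolvent}
For $\re\zeta>0$ and $G,g,f\in L^2$, the Lax--Milgram theorem gives a unique solution $(p,v)\in L^2\times H^1$ of
\begin{equation}\label{res}
\zeta p+\kappa\dvg v=g,\qquad\zeta\rho_0v=\dvg(\bS\nabla v-pI+G)+f .
\end{equation}
Let $\tau=1/\max(1,|\zeta|)$ and $\nm{(p,v)}_{(\tau)}=\nm{(\nabla v,p)}_{E_\tau}+\tau^{-1/2}\nm v_\infty$. We claim that there is $\zeta_0=\zeta_0(K)\ge1$ such that
\begin{equation}\label{resest}
\nm{(p,v)}_{(\tau)}\le C\Big(\nm G_{E_\tau}+\tau\nm g_{E_\tau}+\min\big(\tau^{\alpha/2}\nm f_\cM,\tau^{1/2}\nm f_\infty\big)+\mathbf 1_{|\zeta|\le\zeta_0}\nm{(p,v)}_2\Big).
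\end{equation}

Assume first that $\nabla v\in E$. Replace $v$ by $\tau^{-1/2}v(\tau^{1/2}\cdot)$, $f$ by $\tau^{1/2}f(\tau^{1/2}\cdot)$, and the other functions by their values at $\tau^{1/2}x$. The scale becomes $r\tau^{-1/2}$, the norm $E_\tau$ becomes $E$, and \eqref{K} is preserved. The term $\zeta\rho_0v$ becomes $\omega\rho_0v$, with $\omega=\tau\zeta$. The Morrey norm of the new $f$ is bounded by a constant times the minimum in \eqref{resest}. Lemma \ref{schauder} and \eqref{E2} now give \eqref{resest}, with the last term replaced by $\sup_x\nm{(p,v)}_{L^2(B(x,1))}$ in the new variables. This settles the case $|\zeta|\le\zeta_0$.

For $|\zeta|>\zeta_0$, substitute $p=(g-\kappa\dvg v)/\zeta$ and test with $\phi^2\bar v$, where $\phi=e^{-\beta|x-x_0|}$. Since $|\omega|=1$ and $\re\omega\ge0$, \eqref{korn} gives
\[
\Big|\omega\int\rho_0|\phi v|^2+\int\bS\nabla(\phi v):\nabla(\phi\bar v)\Big|\ge c\nm{\phi v}_{H^1}^2 .
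\]
The other terms quadratic in $v$ are $O(\beta+1/\zeta_0)\nm{\phi v}_{H^1}^2$. For $\beta$ small and $\zeta_0$ large we get
\[
\nm{\phi v}_{H^1}+\nm{\phi p}_2\le C\big(\nm G_\infty+\tau\nm g_\infty+\nm f_\cM\big),
\]
uniformly in $x_0$. This proves \eqref{resest} when $\nabla v\in E$.

To see that $\nabla v$ does belong to $E$, fix $\zeta$ and eliminate $p$. The resulting operator maps $\{v\in H^1:\nabla v\in E\}$ boundedly into $\dvg(E\cap L^2)+\cM\cap L^2$. It is bounded below, uniformly along the segment joining $(\rho_0,\mu,\lambda,\kappa)$ to $(1,1,0,1)$. By the method of continuity, it suffices to treat constant coefficients. In that case $\nabla v$ is obtained by applying to $G$ an even, smooth, $0$-homogeneous multiplier, and to $(G,f)$ bounded multipliers of order at most $-1$ at infinity. The latter map $L^2\cap\cM\subset L^2\cap B^{\alpha-1}_{\infty,\infty}$ into $\cC^\alpha$. For the former, write $G=G'+\mathbf 1_DG''$ with $G'\in\cC^\alpha\cap L^2$ and $G''\in\cC^\alpha(\overline D)$. The term $G'$ is classical. For $G''$ we apply, on each component of $D$, the Main Lemma of \cite{MOV}: \emph{if $D$ is a bounded $\cC^{1+\alpha}$ domain and $\mathcal T$ is an even, smooth, homogeneous Calder\'on--Zygmund operator, then $G''\mapsto\mathcal T(\mathbf 1_DG'')$ maps $\cC^\alpha(D)$ into $\cC^\alpha(D)$ and into $\cC^\alpha(\R^d\setminus\overline D)$.} The claim is proved.

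Let $R(\zeta)(p_0,u_0)$ be the solution of \eqref{res} with $G=0$, $g=p_0$ and $f=\rho_0u_0$. This is the resolvent of the semigroup defined by \eqref{lin}, which is a contraction for the energy norm. Thus $\nm{R(\zeta)}_{L^2\to L^2}\le C/\re\zeta$, and \eqref{resest} yields
\begin{equation}\label{iter}
\nm{R(\zeta)Z}_{(\tau)}\le C\min\big(\tau^{\alpha/2}\nm Z_\cE,\ \tau\nm Z_{(\tau)}\big)+C\mathbf 1_{|\zeta|\le\zeta_0}\nm{R(\zeta)Z}_2 .
\end{equation}

\step{Inversion of the Laplace transform}
For fixed data, the $k$-th derivative in $\zeta$ of the solution of \eqref{res} is $(-1)^kk!R(\zeta)^k$ applied to that solution. By \eqref{iter}, each derivative gains a factor $|\zeta|^{-1}$ when $\re\zeta>\zeta_0$.

Suppose that a Laplace transform satisfies $\nm{\partial_\zeta^k\widehat W}_{E_{1/|\zeta|}}\le C_kN|\zeta|^{-s-k}$ for all $k$ on the line $\re\zeta=\zeta_0+1/t$. In the inversion formula on this line we integrate by parts four times, and we use $\nm\cdot_{E_t}\le(t|\zeta|)^{\alpha/2}\nm\cdot_{E_{1/|\zeta|}}$. For $s\ge0$, $j\le2$ and $t\le2T$, we obtain
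\begin{equation}\label{inv}
\nm{\dpt^jW(t)}_{E_t}\le C_TNt^{s-1-j}.
\end{equation}

\step{Proof of (2)}
We treat $Z$ and $V$ separately. For the datum $Z$, apply \eqref{inv} with $N=\nm Z_\cE$, first to $\nabla v$ with $s=\alpha/2$, and then to its time primitive with $s=1+\alpha/2$. This bounds $\nm{\nabla v}_\cY$. Next, let $t\ge1$ and $\re\zeta=1/t$. Three applications of \eqref{iter} give
\[
\nm{R(\zeta)^3Z}_{(1)}\le C\tau^2\nm Z_\cE+C\mathbf 1_{|\zeta|\le\zeta_0}t^3\nm Z_2 .
\]
Now $R(\zeta)^3Z$ is the Laplace transform of $\frac12t^2(p,v)(t)$, and $\tau^2$ is integrable on the line. Hence
\[
\nm{(\nabla v,p)(t)}_E\le Ct^{-2}\nm Z_\cE+Ct\nm Z_2 .
\]

For the datum $V$, the Laplace transform of $(p,v)-V$ is $1/\zeta$ times the solution of \eqref{res} with $g=-\kappa\dvg\bar u$, $G=\bS\nabla\bar u$ and $f=-\nabla\bar p$. So \eqref{inv} applies to $(\nabla v-\nabla\bar u,p-\bar p)$, with $s=1$ and $N=\nm{\nabla V}_{W^{1,\infty}}$. This completes the proof of (2).

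\step{Proof of (1)}
We adapt the classical argument for maximal H\"older regularity \cite{Lu} to the norms $E_t$. For a time-independent $G$, let $\mathsf K(t)G$ be the velocity gradient of the solution with zero data. By \eqref{inv} with $s=1$,
\[
\nm{\dpt^j\mathsf K(t)G}_{E_t}\le C_Tt^{-j}\nm G_{E_t},\qquad j=0,1,2 .
\]
The same bounds hold in $L^2$, by the argument above with $\phi=1$. For general $G$, Duhamel's formula reads $\nabla v=\dpt(\mathsf K*G)$.

Let $\nm G_{\cX^\gamma}=1$, fix $t_0\in(0,T]$, and put $N=t_0^{\gamma/2-1}$. We estimate $\nabla v$ on $[t_0/2,t_0]$. Using a smooth cut-off in time, write $G=G_1+G_2$, with $G_1$ supported in $[0,t_0/4]$ and $G_2$ in $[t_0/8,\infty)$. Let $W_i=\dpt(\mathsf K*G_i)$. Since $\gamma>\alpha$,
\[
\nm{W_1}_{E_{t_0}}+t_0\nm{\dpt W_1}_{E_{t_0}}\le\frac C{t_0}\int_0^{t_0}(t_0/s)^{\alpha/2}s^{\gamma/2-1}\,ds\le CN .
\]

Extended by zero to negative times, $G_2$ satisfies $\nm{G_2(t)-G_2(t-h)}_{E_h}\le CN(h/t_0)^{1/2}$ for $t\le t_0$ and $h\le2t_0$. Put $h_j=2^{-j}t_0$, $j\ge0$. Take a dyadic partition of unity $(\psi_j)$ on $(0,t_0]$, with $\psi_j$ supported in $[h_j/2,2h_j]$. Then $W_2=\sum_jw_j$, where $w_j=(\psi_j\mathsf K)'*G_2$. The kernels $(\psi_j\mathsf K)'$ and $(\psi_j\mathsf K)''$ have mean zero, so
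\[
\nm{w_j}_{E_{h_j}}+h_j\nm{\dpt w_j}_{E_{h_j}}\le CN2^{-j/2}.
\]
As $\alpha<1$, we find $\nm{W_2}_{E_{t_0}}\le CN\sum_j2^{j(\alpha-1)/2}\le CN$, and
\[
\nm{W_2(t_0)-W_2(t_0-h)}_{E_h}\le CN\sum_{h_j\le h}\Big(\frac h{h_j}\Big)^{\alpha/2}2^{-j/2}+CN\sum_{h_j>h}\frac h{h_j}2^{-j/2}\le CN\Big(\frac h{t_0}\Big)^{1/2}.
\]
This proves (1). \qed

\subsection{Proof of Lemma \ref{window}}
Constants may depend on $R$ and $T$. By \eqref{E2}, $\nm{p_0}_\infty=o(1)$. The density $\rho_0$, which lies near $\wt\rho(\chi_0)$, is a Lipschitz function of $(\chi_0,p_0)$. So the coefficients at time zero satisfy \eqref{K} with $K=K(R)$.

Put $p^*=p_0-\kappa\tr\Xi$ and $W=\nabla v$. Equation \eqref{lag} says that $(p^*,v)$ solves \eqref{lin} with
\[
G=bW+\Gamma,\qquad b=\sA(\Xi)-\sA(0),\qquad\Gamma=p^*I-\mathsf p(\Xi)\cof F .
\]
This formula defines $G(W)$ for any matrix field $W$ whose primitive $\Xi=\int_0^tW$ is small. The functions $b$, $\Gamma$ and $\mathsf p-p^*$ vanish at $\Xi=0$. Their derivatives in $\Xi$ are Lipschitz functions of $(\chi_0,p_0,\Xi)$, and for $\Gamma$ and $\mathsf p-p^*$ these derivatives are $O(|p_0|+|\Xi|)$.

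Let $W^0=\nabla v^0$, and consider the convex set
\[
\mathcal K=\big\{W:\ \nm{W-W^0}_\cY\le1,\ \nm{W-W^0}_{L^2_tL^2}\le\eps\big\}.
\]
On $\mathcal K$ we have $\nm W_\cY\le C$ and $\nm W_{L^2_tL^2}\le C\eps$. Hence $[\Xi]\le C$ and $\nm\Xi_2\le C\eps$, and \eqref{E2} gives $\sup_t\nm\Xi_\infty=o(1)$. In particular $\nm G_{L^2_tL^2}=o(\eps)$.

\step{Quadratic estimate}
For $j=0,1$ we have $\nm{\dpt^j\Xi}_{E_t}\le Ct^{\alpha/2-j}\nm W_\cY$. It follows that
\[
\nm{\dpt^jb}_{E_t}\le Ct^{\alpha/2-j}\nm W_\cY,\qquad
\nm{\dpt^j(\Gamma,\mathsf p-p^*)}_{E_t}\le Ct^{\alpha/2-j}\big(\nm{p_0}_E+\nm W_\cY\big)\nm W_\cY .
\]
Therefore
\begin{equation}\label{quad}
\nm G_{\cX^{2\alpha}}+\sup_t\nm{\mathsf p-p^*}_E\le C\big(\nm{p_0}_E+\nm W_\cY\big)\nm W_\cY .
\end{equation}

\step{Smallness}
We claim that, uniformly on $\mathcal K$,
\begin{equation}\label{small}
\nm G_{\cX^\gamma}+\sup_t\nm{\mathsf p-p^*}_E=o(1).
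\end{equation}
A product of two factors, each bounded in $E$ and $o(1)$ in $L^\infty$, is $o(1)$ in $E$. This takes care of $\mathsf p-p^*$, and it bounds $\Gamma$ by $o(1)$ in $E$. By \eqref{quad}, the times $t\le t_0$ contribute $O(t_0^{\alpha/4})$ to $\nm G_{\cX^\gamma}$.

Fix $t_0$ and let $t\ge t_0/2$. Averaging $W$ over $[t-h,t]$ gives
\[
\nm{W(t)}_\infty\le C_{t_0}h^{1/2}+2h^{-1}\sup_s\nm{\Xi(s)}_\infty .
\]
So $\nm{W(t)}_\infty=o(1)$, and hence $\nm{G(t)}_E=o(1)$. This controls the increments with $h\ge h_0$, for any fixed $h_0$. For $h\le h_0$,
\[
\nm{G(t)-G(t-h)}_{E_h}\le\nm{b(t)}_{E_h}\nm{W(t)-W(t-h)}_{E_h}+C_{t_0}h\le C_{t_0}\big(o(1)+h_0^{\alpha/2}\big)h^{1/2}.
\]
Choosing $t_0$, then $h_0$, and then $\eps$ proves \eqref{small}.

\step{Fixed point}
Send $W\in\mathcal K$ to the velocity gradient of the solution of \eqref{lin} with source $G(W)$. By Lemma \ref{linear}(1), \eqref{XY} and \eqref{small}, this map preserves $\mathcal K$ when $\eps$ is small. By Ascoli's theorem, a sequence in $\mathcal K$ that converges weakly in $L^2_tL^2$ converges locally uniformly on $(0,T]\times(\R^d\setminus\partial D_0)$. Its primitives converge pointwise, by dominated convergence. Thus $\mathcal K$ is weakly compact, and the sources $G$ converge weakly in $L^2_tL^2$. The map is therefore weakly continuous, and the Schauder--Tychonoff theorem gives a fixed point. Since $\nm\Xi_\infty\le\frac12$, the map $X=\mathrm{id}+\int_0^tv$ is bi-Lipschitz, and we obtain a Lipschitz solution.

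Finally, $p^*-p^0=-\kappa\tr\int_0^t(W-W^0)$. So $\mathcal R$ is bounded by a constant times the left-hand side of \eqref{small}, and $\mathcal R=o(1)$. By \eqref{quad} we also have $\mathcal R\le C(\nm{p_0}_E+\nm W_\cY)\nm W_\cY$. Here $\nm W_\cY\le\nm{W^0}_\cY+C\mathcal R\le C\nm{U_0}_\cE+o(1)$. The last assertion of the lemma follows by absorption. \qed

\subsection{Proof of Lemma \ref{low}}\label{plow}
We take $\delta$ small, $\eps'\le\delta^4$ and $L=\log(1/\delta)$. Constants do not depend on $\delta$ unless they are written $C_\delta$. By \eqref{energy}, $\nm U_2\le C\eps'$. Conservation of mass in $D(t)$ gives $\nm\chi_1\le C$.

\step{The decomposition}
Let a dot denote the material derivative. The equations read
\[
m\dot U+\cB U=0,\qquad m=\operatorname{diag}(1/\kappa,\rho I),\qquad\cB U=(\dvg u,\nabla p-\dvg\bS\nabla u).
\]
Let $\wt m,\wt\cB,\wt\bS$ be the corresponding objects at the state $(\wt\rho(0),0)$. Then $|m-\wt m|+|\bS-\wt\bS|\le C(\chi+|p|)$, so these differences are bounded in $L^2\cap L^\infty$.

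Let $S$ be the Fourier projector onto $|\xi|\le\delta$. We define $V=(\bar p,\bar u)$ in the range of $S$, and $Z=U-V=(\pi,z)$, by the condition
\begin{equation}\label{orth}
S(mZ)=0 .
\end{equation}
Thus $V=(SmS)^{-1}S(mU)$ and $\nm V_2\le C\nm U_2$. We have $\dpt m+\dvg(mu)=O(|\nabla u|)$ and $u\in L^1_tW^{1,\infty}$. Hence $SmS$, $S(mU)$ and $V$ are absolutely continuous in time. Put
\[
\ell=\sum_j2^{j(1+d/2)}\nm{\wt m^{1/2}V_j}_2,\qquad e=\nm Z_2,\qquad h^2=\nm{\nabla z}_2^2+\nm{\nabla(1-\Delta)^{-1/2}\pi}_2^2 .
\]
By Bernstein's inequality, $\nm{\nabla V}_{W^{1,\infty}}\le C\ell\le C\eps'$.

By \eqref{orth}, $SZ=\wt m^{-1}S((\wt m-m)Z)$, so $\nm{SZ}_2\le C\delta e$. It follows that $e\le2\nm{(1-S)Z}_2\le Ch/\delta$. The part of $Z$ with $|\xi|>1$ is $O(h)$ in $L^2$. The part with $|\xi|\le1$ is bounded in $L^\infty$ by $C\delta e+Ch\big(\int_{\delta<|\xi|<1}|\xi|^{-2}d\xi\big)^{1/2}$. We conclude that
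\begin{equation}\label{poinc}
e\le Ch/\delta,\qquad\eps'(e+h)\le C\delta^3h,\qquad\nm{(m-\wt m)Z}_{L^1\cap L^2}+\nm{\chi Z}_2\le CLh .
\end{equation}

Set $\cF=\wt m\dpt V+\wt\cB V$. Then $m\dot Z+\cB Z=-\cH$, where
\begin{equation}\label{H}
\cH=\cF+(m-\wt m)\wt m^{-1}(\cF-\wt\cB V)+m\,u\cdot\nabla V+(\cB-\wt\cB)V .
\end{equation}
Moreover $m\dot Z=\dpt(mZ)+\dvg(mZ\otimes u)-Q$, with $Q=(\dot m+m\dvg u)Z$. By the mass equation, $|Q|\le C|\nabla u||\pi|$. Since $\nm\pi_{L^2\cap L^\infty}\le C\eps'$, we get $\nm Q_{L^1\cap L^2}\le C\eps'(e+h)\le C\delta^3h$.

\step{Estimate for $\cF$}
Let $\nm f_*=\sum_j\nm{f_j}_2$ if $d=2$, and $\nm f_*=\nm f_2$ if $d\ge3$. Then
\[
\nm{Sf}_*\le C\delta\nm f_1,\qquad\nm{S\nabla f}_*\le C\min\big(\delta^2\nm f_1,\ \delta\nm f_2\big).
\]
Applying $S$ to the equation for $Z$ and using \eqref{orth}, we find
\[
\cF=-S\big[(m-\wt m)\wt m^{-1}(\cF-\wt\cB V)+m\,u\cdot\nabla V+(\cB-\wt\cB)(V+Z)+\wt\cB Z+\dvg(mZ\otimes u)-Q\big].
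\]
We estimate the contributions to $\nm\cF_*$ in turn.
\begin{itemize}
\item The term containing $\cF$ contributes $C\delta\nm\cF_2$, which is absorbed.
\item $(\cB-\wt\cB)V$ and $(\cB-\wt\cB)Z$ are divergences of fields that are $O(\ell)$ in $L^2$ and $O(h)$ in $L^1$, respectively.
\item $S\wt\cB Z=\wt\cB\wt m^{-1}S((\wt m-m)Z)$ contributes $C\delta^2Lh$, by \eqref{poinc}.
\item $mZ\otimes u$ and $Q$ are $O(\delta^3h)$ in $L^1$.
\end{itemize}
For the remaining terms, write $m-\wt m=\mathfrak m(\bar p)+O(\chi+|\pi|)$, where $\mathfrak m$ is Lipschitz and $\mathfrak m(0)=0$. Up to an error $O(\ell+\eps'e)$ in $L^1$, these terms equal
\[
N=\wt m\,\bar u\cdot\nabla V-\mathfrak m(\bar p)\wt m^{-1}\wt\cB V .
\]
Clearly $\nm N_2\le C\eps'\ell$, which suffices for $d\ge3$. For $d=2$ we use $\nm V_\infty+\nm{\nabla V}_2\le C(\eps'\ell)^{1/2}$ and $\nm{\nabla V}_\infty+\nm{\nabla^2V}_2\le C\ell$. These give $\nm N_1\le C\eps'(\eps'\ell)^{1/2}$ and $\nm{\nabla N}_2\le C\ell(\eps'\ell)^{1/2}$. Hence $\nm N_*\le C(\nm N_1\nm{\nabla N}_2)^{1/2}\le C\eps'\ell$. In all dimensions,
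\begin{equation}\label{F}
\nm\cF_*\le C\delta\ell+C\delta^2Lh .
\end{equation}
Returning to \eqref{H}, we can write $\cH=\cH_1+\cH_2+(0,\dvg\cH_3)$, with
\[
|\cH_1|\le C\chi\ell,\qquad\nm{\cH_2}_2\le C\delta\ell+C\delta^2Lh,\qquad\nm{\cH_3}_2\le C\ell .
\]

\step{Estimate for $Z$}
We test the equation with $Z$, which is justified in Lagrangian variables as for \eqref{energy}. By \eqref{korn} and \eqref{poinc},
\begin{equation}\label{Z1}
\frac d{dt}\int mZ\cdot Z+c\nm{\nabla z}_2^2\le CL\ell h+C\delta Lh^2 .
\end{equation}
Let $\Theta=\nabla(1-\Delta)^{-1}$ and $\mathcal I=\int\rho z\cdot\Theta\pi$. With $\cH=(\cH^p,\cH^u)$, we have
\begin{align*}
\dpt(\rho z)&=-\nabla\pi+\dvg(\bS\nabla z-\rho z\otimes u)-\cH^u,\\
\dpt\pi&=-\dvg(\pi u)+\pi\dvg u-\kappa(\dvg z+\cH^p).
\end{align*}
In $\mathcal I'$, the term $-\nabla\pi$ produces $-(h^2-\nm{\nabla z}_2^2)$. The operator $\nabla\Theta$ is bounded on $L^q$ for $1<q<\infty$. Writing $u=\bar u+z$, we therefore bound the two transport terms by
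\[
C\nm{\bar u}_\infty e^2+C\nm z_{2d/(d-1)}^2\nm\pi_d\le C\eps'e(e+h)\le C\delta^2h^2 .
\]
For the other terms we use $\nm{\Theta\pi}_{H^1}\le Ch$, and $\nm{\Theta^*(\rho z)}_2\le CLh$, which follows from \eqref{poinc}. They are bounded by $CLh(\nm{\nabla z}_2+\ell+\delta^2Lh)$. Thus
\[
\mathcal I'+\tfrac12h^2\le CL^2\nm{\nabla z}_2^2+CL\ell h .
\]
For a small constant $c_1$, the quantity $\mathcal L=\int mZ\cdot Z+c_1L^{-2}\mathcal I$ is comparable to $e^2$. With \eqref{Z1} we obtain $\mathcal L'+cL^{-2}h^2\le CL^4\ell^2$.

The energy estimate for each $V_j$ gives $\ell'\le C\delta^2\nm\cF_*$. Put $Y^2=\mathcal L+\delta^{-2}\ell^2$. By \eqref{F} and \eqref{poinc},
\[
(Y^2)'+cL^{-2}(h+\ell)^2\le CL^4\ell^2,\qquad\ell/\delta\le Y\le C(h+\ell)/\delta .
\]
Dividing by $Y$ and integrating, we get for $s\le t$
\begin{equation}\label{Y}
Y(t)+c\delta L^{-2}\int_s^t(h+\ell)\le Y(s)+C\delta L^4\int_s^t\ell .
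\end{equation}
In particular,
\begin{equation}\label{hF}
\int_0^th\le CL^6\int_0^t\ell+C_\delta\nm{U_0}_2,\qquad\int_0^t\nm\cF_*\le C\delta\int_0^t\ell+C_\delta\nm{U_0}_2 .
\end{equation}

\step{Final estimates}
For $|\xi|\le\delta$, the semigroup of the constant-coefficient operator $\wt m^{-1}\wt\cB$ is bounded by $Ce^{-c|\xi|^2t}$; see \cite{MN,Da1}. Duhamel's formula gives
\begin{equation}\label{duh}
\int_0^t\ell\le C\sum_j2^{j(d/2-1)}\min(1,4^jt)\nm{V_j(0)}_2+C\int_0^t\nm\cF_* .
\end{equation}
The function $V(0)$ differs from $S(\partial_\rho P(\wt\rho(0),0)a_0,u_0)$ by $Sf$, where $\nm f_1\le C\nm{U_0}_2$. So the sum in \eqref{duh} is at most $C(\nm{U_0}_2+\Lambda(t))$. For small $\delta$, \eqref{hF} and \eqref{duh} now imply
\begin{equation}\label{ell}
\int_0^t\ell\le C\Lambda(t)+C_\delta\nm{U_0}_2 .
\end{equation}
Consequently $\int_0^tY\le C_\delta(\nm{U_0}_2+\Lambda(t))$. By \eqref{Y}, $Y(t_k)\le\int_{t_k-1}^{t_k}(Y+C\ell)$. Summing over $k$ proves the lemma. \qed

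\subsection{Proof of Theorem \ref{main}}
\subsubsection{Proof of the uniqueness (Proposition \ref{uniq})}
We integrate the equation in time before testing it, as is classical for hyperbolic equations \cite{La}. By continuation, it suffices to consider a short interval $[0,t]$. Let $v_1,v_2$ solve \eqref{lag}, and put $w=v_1-v_2$, $\Sigma=\Xi_1-\Xi_2$ and $\sA_1=\sA(\Xi_1)$. Then
\[
\rho_0\dpt w=\dvg(\sA_1\dpt\Sigma+H_0),\qquad|H_0|+|\dpt\sA_1||\Sigma|\le g|\Sigma|,
\]
where $g=C(1+\nm{\nabla v_1}_\infty+\nm{\nabla v_2}_\infty)$ is integrable in time. Integration gives
\[
\rho_0w=\dvg(\sA_1\Sigma+H),\qquad H(0)=0,\qquad|\dpt H|\le g|\Sigma| .
\]
We test with $w$, use $\nabla w=\dpt\Sigma$ and the symmetry of $\sA_1$, and integrate by parts in time:
\[
\int_0^t\!\!\int\rho_0|w|^2+\frac12\int(\sA_1\Sigma:\Sigma)(t)=\int_0^t\!\!\int\Big(\frac12\dpt\sA_1\Sigma+\dpt H\Big):\Sigma-\int(H:\Sigma)(t).
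\]
The field $\Sigma$ is a gradient. So \eqref{korn}, after a change of variables, gives
\[
\sup_{[0,t]}\nm\Sigma_2^2\le C\Big(\int_0^tg\Big)\sup_{[0,t]}\nm\Sigma_2^2 .
\]
For small $t$ we conclude that $\Sigma=0$, and then that $w=0$. \qed

\subsubsection{Proof of the existence}
Fix a scale $r\le1$ for $D_0$. By \eqref{data} and \eqref{E2}, $\nm{a_0}_\infty$ is small, $\nm{U_0}_2\le C\eps$, and $[\chi_0]+\nm{U_0}_\cE$ is bounded in terms of $D_0$ and $M$. The number $\eps$ is chosen after all the other parameters.

\step{Step 1: the first time interval}
Let $T_1\ge1$, and apply Lemma \ref{window} on $[0,T_1+1]$. We use Lemma \ref{linear}(2) with $V=0$: its first estimate on $[0,1]$, and its second estimate afterwards. Since $t^{-2}$ is integrable at infinity,
\[
[\Xi(T_1)]\le C_0+o(1),\qquad\nm{(\nabla v,p\circ X)(T_1)}_E\le C_0T_1^{-2}+o(1),
\]
where $C_0$ does not depend on $T_1$. Hence, once $\eps$ is small in terms of $T_1$, the set $D(T_1)$ has a scale $\bar r\le r$ that is independent of $T_1$. Put $r_0=c_*\bar r$. We use \eqref{E3} and $\nm u_\cM\le C(\nm{\nabla u}_\infty+\nm u_2)$ to get
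\begin{equation}\label{first}
\nm{U(T_1)}_{\cE(D(T_1),r_0)}\le C_0'T_1^{-2}+o(1),
\end{equation}
with $C_0'$ independent of $T_1$. This norm can thus be made as small as we wish while $r_0$ stays fixed.

\step{Step 2: the induction}
Let $R=1+r_0^{-\alpha}$, and let $t_k=T_1+kT$, with $T\ge1$ chosen below. Put $r_k=r_0$ for two fluids, and $r_k=c_*^kr_0$ for one fluid. With the decomposition of Lemma \ref{low}, set
\[
N_k=\nm{Z(t_k)}_{\cE(D(t_k),r_k)},\qquad Y_k=\nm{Z(t_k)}_2+\nm{\nabla V(t_k)}_{W^{1,\infty}}\le C\eps .
\]
We prove by induction that the solution exists on $[0,t_k]$ with $\nm p_\infty\le\eps'/2$ and $\nm a_\infty\le\eta$, that $r_k$ is a scale for $D(t_k)$, that $N_k\le\eta_1$, and that
\begin{equation}\label{contr}
N_{j+1}\le\tfrac12N_j+C(Y_j+Y_{j+1})\qquad(j<k).
\end{equation}
Here $\eta_1$ is a small constant to be chosen. Since $\nm V_\cE\le C\eps$ for every scale, the case $k=0$ follows from \eqref{first}.

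Assume these statements at rank $k$. By \eqref{contr} and Lemma \ref{low},
\begin{equation}\label{sum}
\sum_{j\le k}(N_j+Y_j)\le2N_0+C(\eps+\Lambda(t_k)).
\end{equation}
At time $t_k$ we have $\nm U_\cE\le\eta_1+C\eps$ and $[\chi]\le r_0^{-\alpha}$, while $\nm U_2\le C\eps$ by \eqref{energy}. Lemma \ref{window} therefore extends the solution to $[t_k,t_{k+1}+1]$, with $\nm p_\infty=o(1)$ uniformly in $k$. Let $\Phi_k$ be the flow from $t_k$ to $t_{k+1}$, and let $v$ be the Lagrangian velocity based at time $t_k$. Lemmas \ref{linear} and \ref{window} give
\begin{gather}
\nm{\nabla v}_\cY+\nm{\nabla\Phi_k-I}_E\le C_T(N_k+Y_k),\label{win}\\
\nm{\nabla v(t_{k+1})}_E+\nm{p(t_{k+1})\circ\Phi_k-\bar p(t_k)}_E\le A_k:=(CT^{-2}+\theta C_T)N_k+C_TY_k,\label{end}
\end{gather}
provided $\eta_1$ and $\eps$ are small in terms of $\theta,R,T$. The constant $C$ in \eqref{end} depends on $R$ but not on $T$.

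We check that $r_{k+1}$ is a scale for $D(t_{k+1})$. For one fluid, \eqref{win} gives $\nm{\nabla\Phi_k-I}_E\le\frac12$, which is enough. For two fluids, $\Lambda(t_k)\le\eps$, so the sum in \eqref{sum} is small. By \eqref{win}, the gradient of $\Phi_k\circ\dots\circ\Phi_0$ is then within $\frac12$ of $I$ in $\Cpw(D(T_1))$. Hence $c_*\bar r=r_0$ is a scale for $D(t_{k+1})$.

In both cases $c_*r_k\le r_{k+1}\le r_k$. We write
\[
\pi(t_{k+1})=\big(p(t_{k+1})\circ\Phi_k-\bar p(t_k)\big)\circ\Phi_k^{-1}+\bar p(t_k)\circ\Phi_k^{-1}-\bar p(t_{k+1}).
\]
The last two terms have Lipschitz constants $O(Y_k+Y_{k+1})$. Also $\nm{\nabla z(t_{k+1})}_\infty\le C(A_k+Y_{k+1})$. By \eqref{E3} and \eqref{end},
\[
|Z(t_{k+1},x)-Z(t_{k+1},y)|\le C(A_k+Y_k+Y_{k+1})\,|x-y|_{r_{k+1}}^\alpha\qquad\text{for }|x-y|\le1 .
\]
Averaging over a unit ball and using $\nm{Z(t_{k+1})}_2\le Y_{k+1}$ bounds $\nm{Z(t_{k+1})}_\infty$ by the same quantity. Therefore $N_{k+1}\le C_1(A_k+Y_k+Y_{k+1})$, where $C_1$ depends only on $d$ and $\alpha$.

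We choose $T$ so that $C_1CT^{-2}\le\frac14$, and then $\theta$ so that $C_1\theta C_T\le\frac14$. We then choose $\eta_1$, $T_1$ and $\eps$, in this order. This proves \eqref{contr} for $j=k$. It also gives $N_{k+1}\le\frac12\eta_1+C\eps\le\eta_1$, and the induction is complete. By Proposition \ref{uniq}, the solutions constructed on overlapping intervals agree.

\step{Step 3: conclusion}
The bounds \eqref{c1} follow from Lemma \ref{window} and \eqref{win}, and \eqref{c2} follows from the bound on $\nm{\nabla v}_\cY$ in Step 1. By \eqref{win}, $\nm{\nabla u(t)}_{\Cpw(D(t))}\le C(N_k+Y_k)$ for $t\in[t_k+1,t_{k+1}+1]$. Together with \eqref{sum} and Step 1, this gives \eqref{c3}.

We apply Gronwall's lemma to $\dpt\nabla X=(\nabla u\circ X)\nabla X$ from time $1$ on, first in $L^\infty$ and then for $[\cdot]_{pw}$. This gives \eqref{c4}. If $\Lambda(\infty)<\infty$, the same equation shows that $\nm{\dpt\nabla X}_{\Cpw(D_0)}$ is integrable on $(1,\infty)$, so $\nabla X(t)$ converges. \qed

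\subsection{Proof of Theorem \ref{sharp}}
We write $\wt\mu,\wt\lambda,\wt\mu',\wt P'$ for the values of $\mu,\lambda,\partial_\rho\mu,\partial_\rho P$ at $\wt\rho$, and we put $\nu=\wt\mu/\wt\rho$.

\step{Proof of (1)}
Let $\partial D_0$ coincide with $\{x_2=0\}$ near the origin. Let $\psi$ be compactly supported, smooth away from $0$, and equal to $x_1|x|^{1+\beta}$ near $0$. Put $\Psi=\eps(-\partial_2\psi,\partial_1\psi,0,\dots,0)$ and $u_0=-\nu\Delta\Psi$. Then $|u_0|\le C\eps|x|^{\beta-1}$, so Theorem \ref{main} and Lemma \ref{window} apply with the exponent $\beta$.

Since $\dvg u_0=0$, the linear solution is $v^0=e^{\nu t\Delta}u_0$, and $\int_0^tv^0=\Psi-e^{\nu t\Delta}\Psi$. By \eqref{XY}, $\Xi(t)-\int_0^t\nabla v^0$ is $O(t^{\beta/4})$ in $\cC^\beta_{pw}(D_0)$. Consider the vector $T(s)=\partial_sX(t,se_1)$, which is tangent to $\partial D(t)$. As $s\to0^+$,
\[
T(s)-T(0)=\eps(1+\beta)(2+\beta)s^\beta e_2+O(t^{\beta/4}s^\beta)+O_t(s).
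\]
Let $n(s)$ be the normal at $X(t,se_1)$. For small $t$, $n(0)$ is close to $\pm e_2$. The identity
\[
(n(s)-n(0))\cdot T(s)=-n(0)\cdot(T(s)-T(0))
\]
then gives $|n(s)-n(0)|\ge c\eps s^\beta$ for small $s$. So the normal is not $\alpha$-H\"older.

\step{Proof of (2)}
Let $\varphi=(-\partial_2\psi,\partial_1\psi)$, where $\widehat\psi$ is $\xi_1\xi_2$ times a nonzero, nonnegative, smooth radial function supported in $\frac12<|\xi|<1$. Then $\widehat{\partial_1\varphi_1}\ge0$. With $\delta$ as in Section \ref{plow}, put
\[
u_0=\eps\sum_{2^j\le\delta/2}c_j2^j\varphi(2^jx),\qquad c_j=\frac1{|j|^{1/2}\log|j|}.
\]
This velocity is $O(\eps)$ in every $H^s$, and $\Lambda(t)\ge c\eps\sqrt{\log t}/\log\log t$ for large $t$. For $u^0=e^{\nu t\Delta}u_0$, positivity in Fourier space gives $\int_0^t\partial_1u_1^0(s,0)\,ds\ge c\Lambda(t)$, with $c$ independent of $\delta$.

For small $\eps$, the estimates of Section \ref{plow} apply to the global solution, and $V(0)=(0,u_0)$. We have $Su=\bar u+Sz$ and $\nm{\nabla Sz}_\infty\le C\delta^2\nm{SZ}_2\le C\delta^2h$. By Duhamel's formula, \eqref{hF} and \eqref{ell},
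\[
\int_0^t\nm{\nabla(Su-u^0)}_\infty\le C\int_0^t\big(\nm\cF_*+\delta^2h\big)\le C\delta\Lambda(t)+C_\delta .
\]
Let $S'$ be a smooth multiplier equal to $1$ on $|\xi|\le\delta/2$ and supported in $|\xi|<\delta$. It is bounded on $L^\infty$ uniformly in $\delta$, and $S'u=u^0+S'(Su-u^0)$. Hence
\[
C\int_0^t\nm{\nabla u}_\infty\ge(c-C\delta)\Lambda(t)-C_\delta .
\]
It remains to fix $\delta$ small.

\step{Proof of (3)}
As in the work of Elgindi and Masmoudi \cite{EM}, the instability comes from the unboundedness of Riesz transforms on $L^\infty$. Here it appears in a quadratic term.

Let $A=\dot B^1_{2,1}(\R^2)$ and $B=\dot B^0_{2,1}(\R^2)$. We use the following standard facts \cite{BCD,Da2}. The space $A$ is a Banach algebra of bounded continuous functions, and its norm is invariant under dyadic dilations. Smooth $0$-homogeneous multipliers are bounded on $A$, and smooth functions vanishing at $0$ act on it in a locally Lipschitz way. Moreover $A\cdot B\subset B$. Finally, the solutions of $\wt\rho\dpt w-\dvg\wt\bS\nabla w=f$ satisfy
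\begin{equation}\label{mr}
\nm w_{L^\infty_tB}+\nm{\dpt w}_{L^1_tB}+\nm{\nabla w}_{L^1_tA}\le C\big(\nm{w(0)}_B+\nm f_{L^1_tB}\big).
\end{equation}

Let $\mathsf R=\nabla^2\Delta^{-1}$, and let $k$ be its kernel away from the origin. Choose $\phi\in\cC_c^\infty(\{1<|x|<2\})$ such that $\mathsf e=\int k\phi\ne0$. For a small $\theta>0$, put
\[
\phi_i=\phi(2^i\cdot),\qquad a_0=\frac\theta N\sum_{i=1}^N\phi_i .
\]
Then $\nm{a_0}_A\le C\theta$ and $\nm{a_0}_\infty\le C/N$. On the support of $\phi_j$, we have $\mathsf R\phi_i=\mathsf e+O(2^{i-j})$ if $j>i$, and $\mathsf R\phi_i=O(4^{j-i})$ if $j\le i$. Hence
\begin{equation}\label{Qa}
\int k:a_0\mathsf Ra_0=\tfrac12\theta^2|\mathsf e|^2+O(1/N).
\end{equation}

A Neumann series in $A$ solves the stationary problem $\dvg(\sA(0)\nabla u^*-p_0I)=0$, and
\[
\nabla u^*=\frac{\wt P'}{2\wt\mu+\wt\lambda}\,\mathsf Ra_0+O(\theta^2)\quad\text{in }A .
\]
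We apply $\Delta^{-1}\dvg$ to the stationary equation and evaluate at the origin, near which $a_0$ vanishes:
\[
(2\wt\mu+\wt\lambda)\dvg u^*(0)=-2\,\mathsf R:\big((\mu(\rho_0)-\wt\mu)\nabla u^*\big)(0)=-\frac{2\wt\mu'\wt P'}{2\wt\mu+\wt\lambda}\int k:a_0\mathsf Ra_0+O(\theta^3).
\]
By \eqref{Qa}, $|\dvg u^*(0)|\ge c\theta^2$ when $\theta$ is small and $N$ is large in terms of $\theta$.

By removing very low frequencies from $u^*$, we obtain $u^\sharp\in B$ with $\nm{\nabla(u^\sharp-u^*)}_A\le\theta^3$. We now replace $a_0,u^*,u^\sharp$ by $a_0(sx)$, $s^{-1}u^*(sx)$, $s^{-1}u^\sharp(sx)$, where $s$ is a large power of $2$. This preserves the stationary equation, the bounds in $A$ and $L^\infty$, and the value $\dvg u^*(0)$. It allows us to assume that $\nm{u^\sharp}_B\le\theta^5$ and $\nm{a_0}_2\le1/N$.

Let $t_*=\theta^2$. We seek the solution of \eqref{lag} with zero initial velocity in the form $v=u^\sharp+w$. Then $w(0)=-u^\sharp$ and
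\[
\wt\rho\dpt w-\dvg\wt\bS\nabla w=-a_0\dpt w+\dvg\big((\sA(\Xi)-\wt\bS)\nabla w+H\big),
\]
where
\[
H=\sA(\Xi)\nabla u^\sharp-\sA(0)\nabla u^*-\mathsf p(\Xi)\cof F+p_0I .
\]
Consider the ball of radius $\theta^{9/2}$ for the norm on the left of \eqref{mr}, on $[0,t_*]$. On this ball, $\Xi$ and $H$ are $O(\theta^3)$ in $A$. The right-hand side of the equation is therefore $O(\theta^5)$ in $L^1_tB$, and its Lipschitz constant with respect to $w$ is $O(\theta)$. By \eqref{mr} and the contraction principle, there is a solution in this ball. It is a Lipschitz solution, because $B\subset L^2$ and, by interpolation, $\nabla w\in L^2_tL^2$.

At the particle starting from the origin,
\[
J(t_*,0)-1=t_*\dvg u^*(0)+O(\theta^{9/2}),
\]
so $|J(t_*,0)-1|\ge c\theta^4$ for small $\theta$. The density $\rho_0/J$ is continuous and $\rho_0(0)=\wt\rho$. Therefore $\nm{a(t_*)}_\infty\ge c\theta^4$. We fix $\theta$ and let $N\to\infty$. \qed

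\end{document}
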